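\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Util}{\mathsf{Util}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sybil-Proof Price Discovery:\\ AMM Mechanism Design beyond Weak Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A batch automated market maker (AMM) can be made incentive compatible (IC), so that no user or block builder profits from misreporting, reordering, or injecting Sybil orders. Known constructions, however, promise efficiency only to orders that accept the pool's initial price. When that price is stale, buyers and sellers who want to trade with each other are turned away.

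We show that IC is compatible with price discovery. Assume censorship resilience, surplus redistribution, bounded valuations, and a known cap on each trader's budget. We construct a randomized, prior-free two-asset AMM that is exactly IC against any number of Sybil orders in both directions and is nearly competitive for \emph{all} orders. On every batch of $n$ orders, the traders' total shortfall from their competitive-equilibrium utilities is $O(\log^2 n)$ times the value of the largest admissible order. Previous IC mechanisms have shortfall $\Omega(n)$.

We also show that randomness, the budget cap, and censorship resilience are each necessary: without any one of them, every IC mechanism has shortfall $\Omega(n)$. If trading beyond one's budget has a finite cost, a shortfall of $\Omega(\log n)$ is unavoidable, so our bound is optimal up to one logarithmic factor.
\end{abstract}

\section{Introduction}

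An automated market maker (AMM) is a smart contract that holds reserves of two tokens, $X$ and $Y$, and quotes prices from a fixed curve. The builder of a block decides which orders it contains and in what sequence, and can therefore trade around ordinary users at their expense. A recent line of work~\cite{CWS,LSZ,Otter,Clinch,Tight} attacks this form of miner extractable value (MEV) through mechanism design. The orders of a block are cleared as one batch, under rules that are \emph{incentive compatible} (IC) in a strong sense. A trader gains nothing from misreporting, reordering, or adding orders under Sybil identities, even if it builds the block and has seen every other order.

These works chart how much efficiency IC permits for \emph{eligible} orders, those willing to trade at the pool's initial price. Chan, Wu, and Shi~\cite{CWS} obtain IC under fair sequencing, together with a guarantee for eligible orders now called weak local efficiency (wLE)~\cite{LSZ}. Zhang et al.~\cite{Tight} prove that censorship resilience does not suffice for a deterministic anonymous mechanism to achieve both, if the pool's output must be paid out exactly. The Otter mechanism~\cite{Otter} lets surplus leave the batch and obtains IC with a welfare guarantee for eligible orders. For the other orders the known result is negative: exact local efficiency for all orders is incompatible with IC~\cite{LSZ}.

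Serving only eligible orders gives up a basic function of an exchange, which is to find the price. Suppose the pool quotes one $X$ per $Y$, but news has made $Y$ more valuable. Half of $n$ users will sell a unit of $Y$ for $3/2$, and the other half will pay up to $3$ per unit. The gains from trade grow linearly in $n$. A mechanism that discards ineligible orders discards every seller, and the buyers are left to share the pool's finite reserves.

Classical double auctions do find the price. McAfee's truthful mechanism~\cite{McAfee} gives up at most one trade. But its prices are set by orders that do not trade, and such orders cost nothing to forge. Yokoo, Sakurai, and Matsubara~\cite{YSM05} restored Sybil-proofness by fixing a threshold price in advance. The pool's initial price plays the same role in the AMM mechanisms above. This leaves a basic question: \emph{can a Sybil-proof market learn the price from the orders themselves?}

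\subsection{Our Results and Contributions}

We work with the orders, Sybil strategies, and pricing curves of~\cite{Otter,Tight}, and allow surplus redistribution as in~\cite{Otter}. We assume that asks lie in $[1/\Gamma,\Gamma]$ and that each real trader's budget is at most a known cap. A strategic player may still submit any number of orders, with unlimited total budget. The \emph{loss} of a mechanism on a batch is the total amount by which traders fall short of their competitive-equilibrium utilities, in multiples of the value of the largest admissible order.

\begin{theorem}\label{thm:intro-upper}
Under censorship resilience, there is a randomized, anonymous, prior-free AMM mechanism that is exactly IC in expectation, is individually rational and needs no subsidy in any realization, and has loss $O(\log n\cdot\log(n\log\Gamma))$ on every batch of $n\ge2$ orders.
\end{theorem}

The guarantee also holds trader by trader. Suppose that a volume of $\Omega(\tau^{-1}\log(\tau^{-1}\log\Gamma))$ could still trade after paying a proportional fee $\tau$. Then, with probability $1-O(\tau)$, every trader does at least as well as by trading at the competitive price less a fee $O(\tau)$. The mechanism is not told $\tau$ or the price. For a constant-product pool, the reserves count toward this volume. Reserves of $\kappa$ times the cap thus give $\tau=O(\log(\kappa\log\Gamma)/\kappa)$ in every batch, however small. The theorem also holds with no pool, where it gives a Sybil-proof double auction for two divisible goods.

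In~\cite{Otter,Tight}, a player who trades beyond its budget has utility $-\infty$. A randomized mechanism could exploit this through threats of negligible probability. Ours does not: it remains IC when the penalty is only $\Gamma$ per unit, the highest price anyone is willing to pay.

\paragraph{Tightness.}
None of three ingredients of Theorem~\ref{thm:intro-upper} can be removed, and some loss is inherent.

\begin{theorem}\label{thm:lower}
Fix any strictly concave pricing curve. The worst-case loss of an IC mechanism on batches of at most $n$ orders is
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=1pt]
\item $\Omega(n)$ if the mechanism is deterministic;
\item $\Omega(n)$ if it must be IC for traders with arbitrarily large budgets, even when the loss is measured only on batches of unit-budget orders;
\item $\Omega(n)$ if the builder may censor orders;
\item $\Omega(\log n)$ if the penalty for overtrading is finite.
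\end{enumerate}
Parts \textnormal{(a)--(c)} hold even when the penalty is infinite. The constants may depend on the curve and on $\Gamma$, and in \textnormal{(d)} on the penalty.
\end{theorem}

Part (a) shows that the barrier of~\cite{LSZ} survives both approximation and surplus redistribution for deterministic mechanisms. With Theorem~\ref{thm:intro-upper}, it separates randomized from deterministic mechanisms exponentially.

The idea behind the construction is to make forged market depth costly. In a thick market one order barely moves the price, so a small fee pays for Vickrey-style incentives. The difficulty is that anyone can make a market look thick by trading with itself. We open a low-fee auction only when the \emph{executed} volume reaches a random quorum. The quorum's distribution is chosen so that the fee on a wash trade offsets the extra chance that the auction opens.

\paragraph{Scope.}
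Our mechanism charges fees, so it satisfies neither exact settlement nor exact wLE. We do not know whether sublinear loss is possible under exact settlement, or whether the optimal loss is $\log n$ or $\log^2 n$. A trader above the cap may split its order, but truthfulness is not guaranteed for that trader.

\subsection{Additional Related Work}

\paragraph{Batch AMMs.}
Initial-price matching appears in~\cite{CWS,Otter,Tight}, and the clinching mechanism of~\cite{Clinch} also states its efficiency guarantee for eligible orders. Batch exchanges that clear at a competitive price~\cite{CF,Ramseyer} serve all orders but are not IC. Peng~\cite{Peng} approximates trading volume with a randomized uniform-price AMM under a weakened form of single-order truthfulness. Otter~\cite{Otter} rules out nontrivial IC mechanisms under censorship with finite blocks. Part (c) above is a simple analogue for unlimited blocks.

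\paragraph{Large double auctions.}
Trade reduction~\cite{McAfee} and random sampling~\cite{MUDA} are truthful and asymptotically efficient when each trader has one identity. The threshold-price auction~\cite{YSM05} tolerates false names, but its efficiency depends on choosing the threshold well. We are not aware of an earlier prior-free exchange that is both Sybil-proof and asymptotically efficient.

\paragraph{Borrowed techniques.}
Our posted rounds are threshold-price auctions with a spread. The argument that Vickrey payments discourage splitting an order follows~\cite{YSM04,Otter}. The quorum's exponential density is inspired by the exponential mechanism~\cite{MT}, which Diana et al.~\cite{Diana} use to select a call-auction price. Mixing in a strictly truthful mechanism to remove a small residual incentive is an idea of Nissim, Smorodinsky, and Tennenholtz~\cite{NST}. Differential privacy alone does not suffice here, because one player may control arbitrarily many orders. Our lower bounds use a bilateral-trade argument in the spirit of~\cite{HR} and the equal-revenue calculation from~\cite{Myerson}.

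\section{Model}

We choose units so that the pool's initial price is $1$ and the budget cap is $1$ in either token. Fix $\Gamma\ge4$. A sell-$Y$ order $Y(v,q)$ offers up to $q\in[0,1]$ units of $Y$ at an ask of $v\in[1/\Gamma,\Gamma]$ units of $X$ each. A sell-$X$ order $X(u,r)$ is symmetric. True types have the same form as orders.

\subsection{Pricing Curve and AMM Mechanism}

The pool has reserves $x_0,y_0$. On receiving a net amount $z$ of $Y$, it pays a net amount $F(z)$ of $X$. Here $F:(-\widehat y,\infty)\to(-\infty,x_0)$, with $0<\widehat y\le y_0$, is increasing and strictly concave, $F(0)=0$, $F'(0)=1$, and $F(z)\to-\infty$ as $z\downarrow-\widehat y$.

A mechanism maps a list of orders to a random outcome. Its coins are drawn after the list is fixed. A sell-$Y$ order spends $y_i$, its \emph{fill}, and receives $x_i$. A sell-$X$ order spends $x_j$ and receives $y_j$. Let $S_Y,R_X$ be the total spending and receipts of the sell-$Y$ orders, and let $S_X,R_Y$ be those of the sell-$X$ orders. We require the following with probability one.
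\begin{itemize}[itemsep=1pt]
\item \emph{Individual rationality.} An order $Y(v,q)$ has $0\le y_i\le q$ and $x_i\ge vy_i$, and symmetrically for sell-$X$ orders.
\item \emph{Feasibility.} With $z:=S_Y-R_Y$, we have $z>-\widehat y$ and $R_X-S_X\le F(z)$.
\end{itemize}
The pool ends on its curve, and any slack is redistributed outside the batch.

\subsection{Strategy Space and Utility}

A strategic player sees the other orders. It may submit any finite set of orders in both directions and arrange the whole list, but it may not omit anyone's order. Consider a player of true type $Y(v,q)$ whose orders have net $X$ receipt $\Delta_X$ and net $Y$ sale $N$. For a penalty $L\in[\Gamma,\infty]$, its utility is
\[
\Util=\Delta_X-vN-\begin{cases}
L(N-q),&N>q,\\
L|N|,&N<0\text{ and }\Delta_X<0,\\
0,&\text{otherwise.}
\end{cases}
\]
Sell-$X$ types are symmetric. The case $L=\infty$ is the utility of~\cite{Otter,Tight}. A builder with no demand is a type with $q=0$.

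\subsection{Desired Properties}

\paragraph{Incentive compatibility.}
A mechanism is IC if, for every type and every collection of other orders, submitting the true order, under any arrangement of the list, gives at least the expected utility of any strategy. A smaller $L$ makes this requirement stronger.

\paragraph{The competitive benchmark.}
We represent the pool by \emph{house orders}. Let $z(p)$ be the maximizer of $F(z)-pz$. It is continuous and nonincreasing in $p$, and $z(1)=0$. The house posts a continuum of orders. Those with ask at most $w$ have total budget $(-z(w))_+$ on the sell-$Y$ side and $(F(z(1/w)))_+$ on the sell-$X$ side. Thus each unit is offered at its marginal price on the curve.

For a constant-product pool with $x_0=y_0=2\kappa$, we may instead use one house order of ask $0$ and budget $\kappa$ on each side. This describes a price-taking pool that maximizes the product of its reserves~\cite{CF}. All our results hold under either convention. Section~\ref{sec:mechanism} also applies with no pool and no house orders.

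Let $B_Y(w)$ and $B_X(w)$ be the total budgets, house included, of the orders on each side with ask at most $w$. Write $B(w-)$ for a left limit. Given a fee $\tau\in[0,1/2]$, put $\theta:=1-\tau$. At price $p$, sellers of $Y$ are offered $\theta p$ and sellers of $X$ are offered $\theta/p$. The amount of $Y$ that can be matched, and the \emph{volume at fee $\tau$}, are
\[
T_\tau(p):=\min\Bigl\{B_Y(\theta p),\ \frac{B_X(\theta/p)}{p}\Bigr\},
\qquad
V(\tau):=\sup_{p>0}\ \min\{1,p\}\,T_\tau(p).
\]
A price $p$ is \emph{$\tau$-clearing} if $T_\tau(p)\ge B_Y((\theta p)-)$ and $pT_\tau(p)\ge B_X((\theta/p)-)$. A \emph{competitive price} $p^*$ is a $0$-clearing price.

\begin{lemma}[Clearing prices]\label{lem:clear}
A $\tau$-clearing price $p$ exists. It maximizes both $T_\tau(p')$ and $p'T_\tau(p')$ over $p'$, so $V(\tau)=\min\{1,p\}T_\tau(p)$. If $V(\tau)>0$, then $p$ is unique, $\min\{\theta p,\theta/p\}\ge1/\Gamma$, and $\theta p^*\le p\le p^*/\theta$.
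\end{lemma}
\begin{proof}
The function $e(p)=B_Y(\theta p)-B_X(\theta/p)/p$ is nondecreasing, nonpositive for small $p$, and nonnegative for large $p$. Any $p$ with $e(p-)\le0\le e(p+)$ is clearing. Put $T=T_\tau(p)$. If $p'<p$, then $T_\tau(p')\le B_Y((\theta p)-)\le T$. If $p'>p$, then $p'T_\tau(p')\le B_X((\theta/p)-)\le pT$. In each case the other inequality follows. Two clearing prices therefore have the same $T$ and the same $pT$, so they coincide when $T>0$.

Let $T>0$. If all asks are at least $1/\Gamma$, so are $\theta p$ and $\theta/p$. Under the constant-product convention, suppose by symmetry that $p\ge1$. Then $\theta p\ge1/2$. If $p>1$, then $pT>\kappa$, so some user's sell-$X$ order has ask at most $\theta/p$.

Finally, if $\theta p>p^*$, then $T\ge B_Y(p^*)\ge T_0(p^*)$, while $pT\le pT_0(p)\le p^*T_0(p^*)$. This gives $p\le p^*$, a contradiction. The other bound is symmetric.
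\end{proof}

The competitive utilities of $Y(v,q)$ and $X(u,r)$ are $q(p^*-v)_+$ and $r(1/p^*-u)_+$. They all vanish if $V(0)=0$. Writing $U_i^*$ for these utilities and $U_i$ for the expected utilities under truthful reporting, define
\[
\Loss:=\sum_{i\text{ sells }Y}\frac{(U_i^*-U_i)_+}{\max\{1,p^*\}}
+\sum_{j\text{ sells }X}\frac{(U_j^*-U_j)_+}{\max\{1,1/p^*\}}.
\]
The denominators express every shortfall in units of the more valuable token. Redistributed surplus earns the mechanism no credit, and one trader's gain does not offset another's shortfall.

\section{A Nearly Competitive Mechanism}\label{sec:mechanism}

We prove the following form of Theorem~\ref{thm:intro-upper}. Define the decreasing function
\[
\overline K(\tau):=\frac2\tau\Bigl(1+\ln\Bigl(1+\frac{8\ln\Gamma}{\tau^2}\Bigr)\Bigr).
\]

\begin{theorem}[IC with polylogarithmic loss]\label{thm:main}
There is a randomized mechanism, depending only on the multiset of orders, that is IC for every $L\in[\Gamma,\infty]$ and has the following properties.
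\begin{enumerate}[label=\textnormal{(\arabic*)},itemsep=1pt]
\item In no realization does a set of users' orders gain in one token without losing in the other.
\item Suppose $V(\tau)\ge\overline K(\tau)$ for some $\tau=2^{-j}$, $j\ge1$. With probability at least $1-2\tau$, every truthful $Y(v,q)$ has utility at least $q((1-2\tau)p^*-v)_+$, and every truthful $X(u,r)$ has utility at least $r((1-2\tau)/p^*-u)_+$.
\item On every batch of $n\ge2$ orders, $\Loss=O(\log n\cdot\log(n\log\Gamma))$, with an absolute constant.
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.}
For each fee $\tau=2^{-j}$ there is an auction at the $\tau$-clearing price, which opens when $V(\tau)$ reaches a random quorum $K\ge2/\tau$. We summarize an arbitrary deviation by one number, its \emph{excess} $k$: the volume that the player buys back or sells beyond its budget. A deviation is no better than bidding truthfully against quorum $K-k$ and paying $\tau pk/2$ (Lemma~\ref{lem:auction}). The density of $K$ grows at rate $\tau/2$, so these two effects cancel, except at the lower end of its support.

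To cancel that boundary term, the mechanism occasionally trades at a random posted price. If this price is near the clearing price, the excess is executed and pays the fee for no benefit (Lemma~\ref{lem:deter}). Finally, all traders prefer an open auction to any round with a higher fee (Lemma~\ref{lem:dominate}). This lets us combine all fee levels by induction.

\subsection{Rounds and Useful Observations}

A \emph{round} has a fee $\tau$ and a price $p$. Put $T:=T_\tau(p)$. The round fills $T$ units of sell-$Y$ orders and $pT$ units of sell-$X$ orders, house included. Each side is filled in increasing order of asks, pro rata within ties. We describe payments to sell-$Y$ orders. Payments to sell-$X$ orders are obtained by exchanging the tokens and replacing $p$ with $1/p$.

The amount of $Y$ that the opposite side absorbs when sellers of $Y$ are offered rate $w$ is
\[
D_\tau(w):=\frac{\theta}{w}\,B_X\Bigl(\frac{\theta^2}{w}\Bigr),
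\]
which is nonincreasing in $w$. There are two kinds of rounds, each with a demand curve $D\le D_\tau$.
\begin{itemize}[itemsep=1pt]
\item In a \emph{posted round}, $p\in[1/\Gamma,\Gamma]$ is given, and $D(w):=D_\tau(\theta p)\,\one[w\le\theta p]$.
\item An \emph{auction} has a quorum $K\ge2/\tau$ and is run only if $V(\tau)\ge K$. Its price $p$ is the $\tau$-clearing price, and
\begin{equation}\label{eq:gated}
D(w):=D_\tau(w)\,\one\bigl[\min\{1,w/\theta\}\,D_\tau(w)\ge K\bigr].
\end{equation}
\end{itemize}
For a set $A$ of users' sell-$Y$ orders, let $B_{-A}$ denote $B_Y$ with $A$ removed. A user's order $i$ receives the Vickrey-style payment
\[
x_i:=\int_0^\infty\pi_i(w)\dd w,\qquad
\pi_i(w):=\min\bigl\{y_i,\ (D(w)-B_{-\{i\}}(w))_+\bigr\}.
\]

Each round has a \emph{marginal rate} $\sigma$ with the following properties. Orders with ask below $\sigma$ are completely filled, and users' orders with ask above $\sigma$ are unfilled. For $w<\sigma$ we have $D(w)\ge T$. For $w>\sigma$ we have $D(w)\le T$, and all filled orders have ask at most $w$.

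In a posted round, take $\sigma=\theta p$ if $T<D_\tau(\theta p)$, and $\sigma=\inf\{w>0:B_Y(w)\ge T\}$ otherwise. In an auction, take $\sigma=\theta p$. Indeed, for $w<\sigma$ we have $B_X(\theta^2/w)\ge pT$. Hence $D_\tau(w)\ge T$, and the quantity tested in~\eqref{eq:gated} equals $\min\{D_\tau(w),B_X(\theta^2/w)\}\ge V(\tau)\ge K$. For $w>\sigma$, the clearing condition gives
\begin{equation}\label{eq:elastic}
B_X(\theta^2/w)\le pT,\qquad\text{so}\qquad D_\tau(w)\le\sigma T/w.
\end{equation}

\begin{lemma}[Payments]\label{lem:pay}
In any round, let $A$ be a set of users' sell-$Y$ orders with total fill $a$, and put $Z(w):=(D(w)-B_{-A}(w))_+$.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=1pt]
\item For $w\ne\sigma$, $\sum_{i\in A}\pi_i(w)\le\min\{a,Z(w)\}$.
\item If $A$ is a single order $Y(v,q)$, then $x_i-vy_i=\int_v^\infty\min\{q,Z(w)\}\dd w\ge q(\sigma-v)_+$.
\item Let $\bar\sigma:=\theta p$ in a posted round and $\bar\sigma:=(1-\tau/2)p$ in an auction. Then $\pi_i(w)=0$ for $w>\bar\sigma$. In particular, $x_i\le py_i$.
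\end{enumerate}
\end{lemma}
\begin{proof}
For $w<\sigma$ we have $B_{-A}(w)\le T-a$, so $Z(w)\ge a$. For $w>\sigma$ we have $B_{-A}(w)\ge T-a$, so $Z(w)\le a$.

(i) The case $w<\sigma$ follows from $\pi_i\le y_i$. For $w>\sigma$, put $e=a-Z(w)\ge0$. Since $B_{-\{i\}}(w)\ge B_{-A}(w)+a-y_i$, we have $\pi_i(w)\le(y_i-e)_+$. These bounds sum to at most $a-e=Z(w)$.

(ii) We have $x_i=\sigma y_i+\int_\sigma^\infty Z$, with $Z\le y_i\le q$ above $\sigma$. If $v<\sigma$, then $y_i=q\le Z$ on $(v,\sigma)$, and the formula follows. It is immediate if $v=\sigma$. If $v>\sigma$, then $y_i=0$ and both sides vanish.

(iii) In a posted round, $D$ vanishes above $\bar\sigma$. In an auction $T\ge2/\tau$, so for $w>\bar\sigma$ inequality~\eqref{eq:elastic} gives
\[
D(w)\le\frac{1-\tau}{1-\tau/2}\,T\le(1-\tau/2)T\le T-1\le B_{-\{i\}}(w).\qedhere
\]
\end{proof}

\begin{lemma}[Settlement]\label{lem:settle}
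Every round is individually rational and feasible. Every set of users' orders has net receipts satisfying $\Delta_X+p\Delta_Y\le0$.
\end{lemma}
\begin{proof}
Individual rationality and the last claim follow from Lemma~\ref{lem:pay}(ii) and (iii), applied to both sides. Let $h_Y,h_X$ be the house fills, and put $z_0:=h_X/p-h_Y=S_Y-S_X/p$. Since $R_Y\le S_X/p$ and $R_X\le pS_Y$, we have $z\ge z_0$ and $R_X-S_X\le pz_0$. It suffices to show that $z_0$ is in the domain of $F$ and $pz_0\le F(z_0)$. With no pool, $z_0=0$ and there is nothing to prove.

Under the first convention, only one side of the house is filled. If $p\ge1$, then $z_0=-h_Y\in[z(p),0]$, and the concave function $F(z)-pz$ is nonnegative on that interval. If $p<1$, then $h_X=F(z')$ for some $z'\in[0,z(p)]$. Thus $z_0=F(z')/p\ge z'$, and $F(z_0)\ge F(z')=pz_0$.

Under the constant-product convention, suppose by symmetry that $p\ge1$. Then $T\ge\kappa/p$, so $h_X=\kappa$ and $h_Y\in[\kappa/p,\kappa]$. Hence $z_0\in[\kappa(1/p-1),0]$. On this interval $F(z)=2\kappa z/(2\kappa+z)\ge pz$.
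\end{proof}

\subsection{The Mechanism}

For each level $j\ge1$, put $\tau_j:=2^{-j}$ and draw the following, all independently:
\begin{itemize}[itemsep=1pt]
\item a coin that lands heads with probability $\tau_j$;
\item a price $p_j$ with $\ln p_j$ uniform on $[-\ln\Gamma,\ln\Gamma]$;
\item a quorum $K_j\in[2/\tau_j,\overline K(\tau_j)]$ with density
\begin{equation}\label{eq:density}
f_j(s):=\frac{\tau_j^3}{16\ln\Gamma}\,\exp\Bigl(\frac{\tau_j}{2}\Bigl(s-\frac{2}{\tau_j}\Bigr)\Bigr).
\end{equation}
\end{itemize}
The definition of $\overline K$ makes $f_j$ integrate to one. Level $j$ is \emph{active} if its coin is heads or $V(\tau_j)\ge K_j$. If no level is active, there is no trade. Otherwise, take the largest active level $j$.
\begin{itemize}[itemsep=1pt]
\item If its coin is heads, run the posted round with fee $3\tau_j/4$ and price $p_j$.
\item If its coin is tails, run the auction with fee $\tau_j$ and quorum $K_j$.
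\end{itemize}
Almost surely only finitely many coins are heads. Only the finitely many levels with $2^{j+1}\le V(0)$ can meet their quorum. So the mechanism is well defined. Lemma~\ref{lem:settle} gives individual rationality, feasibility, and property (1).

\subsection{Deviations within One Round}

Fix the other orders, a player of true type $Y(v,q)$, and a deviation. Sell-$X$ players are symmetric. We take $L=\Gamma$, since a larger penalty only lowers the utility of a deviation. A superscript $\circ$ marks curves computed without the player's orders. Thus $B_Y^\circ$ is the supply of the other orders, house included.

Consider a round run on the deviating profile. Let $A$ be the player's sell-$Y$ orders, with total fill $a$ and total receipt $x$. Let $pd$ be the total fill of its sell-$X$ orders. Define the \emph{excess} $k$ and the remainder $\bar a$ by
\[
k:=\max\{d,\ a-q\},\qquad \bar a:=(a-k)_+ .
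\]
Then $\bar a\le\min\{q,(a-d)_+\}$ and $a\le\bar a+k$.

\begin{lemma}[The cost of excess]\label{lem:excess}
Suppose that a function $Z^\circ\ge0$ satisfies
\begin{equation}\label{eq:compare}
\min\{a,Z(w)\}\le\min\{\bar a,Z^\circ(w)\}+k\qquad\text{for almost all }w\in(0,\bar\sigma).
\end{equation}
Then the deviation's utility in the round is at most $I-(p-\bar\sigma)k$, where $I$ is the integral of $\min\{\bar a,Z^\circ(w)\}$ over $\{w:v<w<\bar\sigma\}$.
\end{lemma}
\begin{proof}
We have $\Delta_X=x-pd$. The player's sell-$X$ orders receive at most $d$, so $N\ge a-d$. If $N<0$, then $\Delta_X<0$ by Lemma~\ref{lem:settle}, and the penalty $\Gamma|N|$ is at least the gain $v|N|$. In all cases, using $p\le\Gamma$,
\[
\Util\le x-pd-v(a-d)_+-p(a-d-q)_+\le x-v\bar a-pk.
\]
By Lemma~\ref{lem:pay}(i), (iii) and~\eqref{eq:compare}, $x\le\int_0^{\bar\sigma}\min\{\bar a,Z^\circ\}+\bar\sigma k\le v\bar a+I+\bar\sigma k$.
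\end{proof}

\begin{lemma}[Posted rounds]\label{lem:posted}
In a posted round with fee $\tau$ and price $p$, the deviation's utility is at most the truthful utility minus $\tau pk$.
\end{lemma}
\begin{proof}
Put $Z^\circ:=(D^\circ-B_Y^\circ)_+$. By Lemma~\ref{lem:pay}(ii), the truthful utility is $\int_v^\infty\min\{q,Z^\circ\}\ge I$. It remains to verify~\eqref{eq:compare} for $w<\theta p$.

If every sell-$X$ order with ask at most $\theta/p$ is completely filled, then $D=D^\circ+d$. So $Z\le Z^\circ+k$, which together with $a\le\bar a+k$ gives~\eqref{eq:compare}. Otherwise $T=B_Y(\theta p)$, so $B_Y^\circ(w)\le T-a$, while $D^\circ(w)\ge T-d$. Then $Z^\circ(w)\ge(a-d)_+\ge\bar a$, and the right side of~\eqref{eq:compare} is $\bar a+k\ge a$.
\end{proof}

Now fix a fee $\tau$, and let $V^{\rm true}$ be the value of $V(\tau)$ when the player is truthful. For any real $s$, let $D^\circ_s$ be the curve~\eqref{eq:gated} built from $D^\circ_\tau$ with $s$ in place of $K$. Define
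\[
Z_s^\circ:=(D_s^\circ-B_Y^\circ)_+,\qquad
U(s):=\one[V^{\rm true}\ge s]\int_v^\infty\min\{q,Z_s^\circ(w)\}\dd w .
\]
By Lemma~\ref{lem:pay}(ii), $U(K)$ is the truthful utility in the auction with quorum $K$ whenever that auction opens.

\begin{lemma}[Auctions]\label{lem:auction}
If the auction with fee $\tau$ and quorum $K$ opens under the deviation, then the deviation's utility in it is at most
\[
\min\{U(K-k),\,p\}-\tau pk/2 .
\]
Here $p$ and $k$ do not depend on $K$.
\end{lemma}
\begin{proof}
The price and the fills do not depend on $K$, so neither does $k$. We verify~\eqref{eq:compare} with $Z^\circ:=Z^\circ_{K-k}$.

Let $w>\sigma$. The player's sell-$X$ orders with ask at most $\theta^2/w<\theta/p$ are completely filled. Their total budget is thus at most $pd$, and $D_\tau(w)\le D_\tau^\circ(w)+d$. If $D_\tau$ fails the test in~\eqref{eq:gated} at $w$, then $Z(w)=0$. If it passes, then $D_\tau^\circ$ passes with quorum $K-k$, and $Z(w)\le Z^\circ(w)+k$.

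Let $w<\sigma$. Then $B_X^\circ(\theta^2/w)\ge p(T-d)$, so $D_\tau^\circ(w)\ge T-d$. The tested quantity for $D_\tau^\circ$ is at least $\min\{1,p\}(T-d)\ge K-k$. Since $B_Y^\circ(w)\le T-a$, we get $Z^\circ(w)\ge\bar a$. Thus~\eqref{eq:compare} holds in both cases.

Lemma~\ref{lem:excess} now bounds the utility by $I-\tau pk/2$, and $I\le\bar\sigma\bar a\le p$. To show $I\le U(K-k)$, it suffices to prove that $I>0$ implies $V^{\rm true}\ge K-k$. If $I>0$, then $k<a\le T$. For every $w\ge\max\{v,\sigma\}$, the truthful supply at $w$ is
\[
B_Y^\circ(w)+q\ge T-a+q\ge T-k .
\]
If $v\le\sigma$, the truthful profile therefore matches at least $T-k$ at price $p$. So $V^{\rm true}\ge\min\{1,p\}(T-k)\ge K-k$. If $v>\sigma$, choose $w>v$ with $Z^\circ(w)>0$, and use the price $p'=w/\theta>p$. Then
\[
V^{\rm true}\ge\min\{1,p'\}\cdot\min\{T-k,\ D_\tau^\circ(w)\}\ge K-k,
\]
because $D_\tau^\circ$ passes the test at $w$ with quorum $K-k$.
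\end{proof}

\subsection{Incentive Compatibility}

Two more lemmas connect different rounds.

\begin{lemma}[Deterrence]\label{lem:deter}
Let $\tau=\tau_j$. Suppose $V(\tau)\ge2/\tau$ under the deviation, and let $p,k$ be the price and excess in the auction with fee $\tau$. In the posted round of level $j$, the deviation's expected utility is below the truthful one by at least $\tau^2pk/(16\ln\Gamma)$.
\end{lemma}
\begin{proof}
Use primes for the posted round, so $\theta'=1-3\tau/4\ge\theta e^{\tau/4}$. By Lemma~\ref{lem:clear}, the interval $[pe^{-\tau/4},pe^{\tau/4}]$ lies in $[1/\Gamma,\Gamma]$. For $p'$ in this interval, $\theta'p'\ge\theta p$ and $\theta'/p'\ge\theta/p$. Hence $T'\ge\min\{T,pT/p'\}$.

An order's fill is nondecreasing in the total fill of its side. So $p'\le p$ implies $a'\ge a$, and $p'\ge p$ implies $p'd'\ge pd$. Since $k$ equals $a-q$ or $d$, we have $p'k'\ge e^{-\tau/4}pk$ on one of the two parts $[pe^{-\tau/4},p]$ and $[p,pe^{\tau/4}]$. Each part has probability $\tau/(8\ln\Gamma)$. By Lemma~\ref{lem:posted}, the deviation never gains, and on that part it loses at least $\frac34\tau e^{-\tau/4}pk\ge\tau pk/2$.
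\end{proof}

\begin{lemma}[Lower fees are better for everyone]\label{lem:dominate}
Suppose the auction of level $j$ opens on the truthful profile. The player's utility in it is at least its truthful utility in any round of a lower level.
\end{lemma}
\begin{proof}
Let $\tau,p,T,\sigma$ refer to that auction. A round of a lower level has fee $\tilde\tau\ge3\tau/2$ and a demand curve at most $D_{\tilde\tau}$. For $w>\sigma$, inequality~\eqref{eq:elastic} gives $B_X(\tilde\theta^2/w)\le pT$. Hence
\[
D_{\tilde\tau}(w)\le\frac{\tilde\theta}{\theta}\,T\le(1-\tau/2)T\le T-1\le B_Y^\circ(w).
\]
By Lemma~\ref{lem:pay}(ii), the utility in the lower round is at most $q(\sigma-v)_+$, and the utility in the auction is at least that much.
\end{proof}

\begin{proof}[Proof of IC in Theorem~\ref{thm:main}]
Reordering has no effect on the mechanism. Let $M_j$ be the mechanism restricted to levels $1,\dots,j$, so $M_0$ never trades. We show by induction that the deviation is unprofitable in $M_j$.

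Let $m\ge0$ be the truthful expected utility in $M_{j-1}$. By induction, the deviation earns at most $m$ there. Write $\tau,K,f$ for $\tau_j,K_j,f_j$, and condition first on tails at level $j$. If the auction opens on the truthful profile, the player gets $U(K)$, which is at least $m$ by Lemma~\ref{lem:dominate}. Otherwise $U(K)=0$ and the player gets $m$ in expectation. The truthful expected utility is therefore
\begin{equation}\label{eq:truth}
m+\E\,(U(K)-m)_+ .
\end{equation}

If $V(\tau)<2/\tau$ under the deviation, the auction never opens. Then the deviation earns at most $m$ on tails, and by Lemma~\ref{lem:posted} it gains nothing on heads. So assume $V(\tau)\ge2/\tau$, and let $p,k$ be as in Lemma~\ref{lem:auction}. Define
\[
h(s):=\bigl(\min\{U(s),p\}-m\bigr)_+\in[0,p].
\]
By Lemma~\ref{lem:auction}, the deviation earns on tails at most
\[
m+\E\bigl(h(K-k)-\tau pk/2\bigr)_+\le m+e^{-\tau k/2}\,\E\,h(K-k).
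\]
Here we used $h-\tau pk/2\le h(1-\tau k/2)\le he^{-\tau k/2}$. Put $f_0:=\tau^3/(16\ln\Gamma)$. By~\eqref{eq:density},
\[
e^{-\tau k/2}\,\E\,h(K-k)
=\int_{2/\tau-k}^{\overline K(\tau)-k}f_0\,e^{\tau(s-2/\tau)/2}\,h(s)\dd s
\le\E\,h(K)+f_0\,pk .
\]
The last term bounds the part of the integral below $2/\tau$. Comparing with~\eqref{eq:truth}, the deviation gains at most $f_0pk$ on tails. Heads has probability $\tau$, and on heads the deviation loses at least $f_0pk/\tau$ by Lemma~\ref{lem:deter}. The net gain is at most $(1-\tau)f_0pk-f_0pk\le0$. This completes the induction.

On both the truthful and the deviating profile, the full mechanism agrees with $M_j$ with probability at least $1-2^{-j}$ for all large $j$. Utilities on these profiles are bounded. Letting $j\to\infty$ proves IC.
\end{proof}

\subsection{Efficiency}

\begin{proof}[Proof of properties \textnormal{(2)} and \textnormal{(3)} in Theorem~\ref{thm:main}]
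Suppose $V(\tau_j)\ge\overline K(\tau_j)$, so level $j$ is always active. With probability at least $1-\sum_{i\ge j}\tau_i=1-2\tau_j$, all coins at levels $i\ge j$ are tails. The mechanism then runs an auction with fee $\tau\le\tau_j$. By Lemma~\ref{lem:clear}, its marginal rate is $\sigma=\theta p\ge\theta^2p^*\ge(1-2\tau_j)p^*$. Lemma~\ref{lem:pay}(ii) and symmetry give (2).

For (3), it suffices to bound the sell-$Y$ part of the loss. Let $\tau^*$ be the smallest $\tau_j$ with $V(\tau_j)\ge\overline K(\tau_j)$, or $\tau^*=1$ if there is none. Put $\gamma_i:=(1-v_i/p^*)_+$, so $U_i^*=p^*q_i\gamma_i$. By (2), $U_i^*-U_i\le p^*q_i\min\{\gamma_i,4\tau^*\}$. The sell-$Y$ loss is therefore at most
\[
\int_0^{\min\{1,4\tau^*\}}W(t)\dd t,
\qquad\text{where}\quad W(t):=\min\{1,p^*\}\sum_{i:\,\gamma_i\ge t}q_i\le n .
\]

We claim $W(2\tau)\le2V(\tau)$ for $0<\tau\le1/2$. Let $Q$ be the total budget of the orders with $\gamma_i\ge2\tau$, and take $p=\theta p^*$. Then $B_Y(\theta p)\ge Q$. Also $B_X(\theta/p)/p\ge T_0(p^*)\ge B_Y(p^*-)\ge Q$. Hence $V(\tau)\ge\min\{1,\theta p^*\}Q\ge W(2\tau)/2$.

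For $0<t\le\min\{1,4\tau^*\}$, choose $j$ with $t/16<\tau_j\le t/8$. Then $\tau_j<\tau^*$, so
\[
W(t)\le W(2\tau_j)\le2V(\tau_j)<2\overline K(t/16)=O\bigl(t^{-1}\log(2t^{-1}\log\Gamma)\bigr).
\]
Use $W\le n$ for $t\le1/n$ and this bound for larger $t$. The integral is $O(\log n\cdot\log(n\log\Gamma))$.
\end{proof}

Under the constant-product convention $V(\tau)\ge T_\tau(1)\ge\kappa$ for every $\tau$. Property (2) then gives the guarantee for small batches stated in the introduction.

\section{Impossibility Results}

We now prove Theorem~\ref{thm:lower}. Throughout, the mechanism is IC. Since a player may reorder the list, its truthful utility does not depend on the arrangement. Moreover, a player may \emph{own} any subset of a profile, with the remaining orders as the other users.

\subsection{A Shared Bilateral Bound}

Put $C(z):=z-F(z)\ge0$. By strict concavity, for every $\delta>0$ there is $c_\delta>0$ such that $C(z)\ge c_\delta|z|$ whenever $|z|\ge\delta$. The \emph{par gain} of an order is the amount it receives minus the amount it spends. Feasibility says that
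\begin{equation}\label{eq:par}
\text{the par gains of all users' orders sum to at most }-C(z)\le0 .
\end{equation}

Fix budgets $q,r$. Call $\alpha$ \emph{hard} if a truthful $Y(1,q)$, facing only the order $X(1-\alpha,r)$, has expected utility at most $\frac23\alpha r$.

\begin{lemma}\label{lem:bilateral}
For every $\alpha\in(0,1/4]$, at least one of $\alpha$ and $2\alpha$ is hard.
\end{lemma}
\begin{proof}
Let $x(\alpha)\le r$ be the expected spending of the sell-$X$ order in this two-order profile. By~\eqref{eq:par}, the two expected utilities sum to at most $\alpha x(\alpha)$. If $\alpha$ is not hard, then $x(\alpha)>\frac23r$. A user of type $X(1-2\alpha,r)$ can report $X(1-\alpha,r)$ and earn more than $\frac23\alpha r$. So at $2\alpha$ the sell-$Y$ user earns less than $2\alpha r-\frac23\alpha r=\frac23(2\alpha)r$.
\end{proof}

Parts (a), (b), and (d) show that an efficient mechanism would let the seller forge a market in which it earns more than this bound.

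\subsection{Deterministic Mechanisms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textnormal{(a)}]
Let $\delta=10^{-3}$. Choose $\alpha\le\min\{\delta,\delta c_\delta\}$ that is hard for $q=1$ and $r=1/2$. Put
\[
b:=X(1-\alpha,\tfrac12),\qquad G:=\alpha/10,\qquad 1/v:=1-\alpha+1.01G .
\]
A \emph{book} is a collection of copies of $X(1-\alpha+G,0.01)$ and $Y(v,0.01)$. We will show that the sell-$X$ orders of a book always spend less than $1/2$ in total.

This suffices. By~\eqref{eq:par}, the total utility on a book is then at most $\alpha S_X\le1/2$. On the other hand, $(1-\alpha+G)v<1$. So at every price, one of the two kinds of orders has competitive utility bounded below by a positive constant. A book with $\lfloor n/2\rfloor$ orders of each kind thus has loss $\Omega(n)$.

Let $\Phi(\Pi)$ be the truthful utility of type $b$ against a profile $\Pi$. We record three facts about profiles made of book orders and copies of $b$.

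\emph{Balance.} Sell-$Y$ orders have nonnegative par gain, and sell-$X$ orders have total par gain at least $-\alpha S_X$. By~\eqref{eq:par}, $C(z)\le\alpha S_X$, so $|z|\le\delta\max\{1,S_X\}$. Since $S_Y=z+R_Y$ and $R_Y\ge(1-\alpha)S_X$,
\begin{equation}\label{eq:balance}
R_X\ge S_Y\ge S_X-2\delta\max\{1,S_X\}.
\end{equation}

\emph{Mimicking.} Suppose the book's sell-$X$ orders spend at least $1/2$ in $\Pi$. Some nonempty subset $I$ of them spends an amount in $[0.49,0.5]$. A player of type $b$ can own $I$, so $\Phi(\Pi\setminus I)\ge0.49G$.

\emph{Buyback.} Let $I$ be any set of sell-$X$ orders in $\Pi$, with total spending $t\le1$. Put $W:=\sum_{j\in I}(y_j-(1-\alpha)x_j)$. Then there is a set $J$ of sell-$Y$ orders with
\begin{equation}\label{eq:buyback}
\Phi(\Pi\setminus(I\cup J))\ge W-1.01G\bigl((t-\tfrac12)_++0.02\bigr).
\end{equation}
To see this, add sell-$Y$ orders to $J$ until the net $X$ sale of $I\cup J$ is at most $1/2$. By~\eqref{eq:balance}, there are enough of them. An added order changes the utility of type $b$ by $(1-\alpha)x_i-y_i$. Since $x_i\ge vy_i$, this change is at least $-1.01Gx_i$, and also at least $-1.01Gvy_i\ge-1.01G\cdot0.02$. The orders before the last receive less than $t-1/2$ in total. If $J$ is nonempty, the net $Y$ receipt of $I\cup J$ is at least $(1-\alpha)t-(t-\frac12)-0.01>0$. So a player of type $b$ who owns $I\cup J$ incurs no penalty, and~\eqref{eq:buyback} follows from IC.

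Call a book $Q$ \emph{good} if $\Phi(Q)\ge0.45G$. Suppose the sell-$X$ orders of some book spend at least $1/2$. By mimicking, a good book exists. Let $Q$ be one with the fewest orders. Let $t_0$ be the spending of its sell-$X$ orders in the profile $Q+b$.

\emph{Step 1: $t_0<1/2$.} Otherwise, mimicking gives a nonempty $I\subseteq Q$ with $\Phi((Q\setminus I)+b)\ge0.49G$. So in the profile $(Q\setminus I)+b+b$, both copies of $b$ have utility at least $0.49G$. Apply~\eqref{eq:buyback} to these two copies. We obtain a sub-book of $Q\setminus I$ with $\Phi\ge0.98G-1.01\cdot0.52G>0.45G$. This contradicts minimality.

\emph{Step 2: Removing the book's sell-$X$ orders.} Apply~\eqref{eq:buyback} to all sell-$X$ orders of $Q+b$. Here $t\le\frac12+t_0$ and $W\ge0.45G+Gt_0$. We obtain a book $Q'$ consisting only of sell-$Y$ orders, with $\Phi(Q')\ge0.42G$.

\emph{Step 3: The contradiction.} Consider the profile $Q'+b$. We have $v-1\ge1-1/v=\alpha-1.01G$. By~\eqref{eq:par} and~\eqref{eq:balance},
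\[
0.42G\le\Phi(Q')\le\alpha S_X-(v-1)S_Y\le1.01G\,S_Y+2\delta\alpha .
\]
Since $2\delta\alpha=0.02G$, this gives $S_Y\ge0.39$. Also $S_Y\le R_X\le S_X+F(z)\le\frac12+\delta$. A player of type $Y(1,1)$ facing only $b$ can therefore own $Q'$ within its budget. It earns at least $(v-1)S_Y\ge0.899\alpha\cdot0.39>\alpha/3$. This contradicts the hardness of $\alpha$.
\end{proof}

\subsection{Uncapped Budgets and Censorship}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textnormal{(b)}]
Here types and orders may have any budget. Let $M=\lfloor n/2\rfloor$ be large, and choose $\alpha\in\{1/4,1/2\}$ that is hard for $q=r=M$. Put $G=\alpha/10$ and $1/v=1-\alpha+G$. Take $M$ copies each of $X(1-\alpha,1)$ and $Y(v,1)$. The competitive price is $v$, and each sell-$X$ order has competitive utility $G$. Suppose the loss is at most $GM/20$.

A player of type $X(1-\alpha,M)$ can own all the sell-$X$ orders. Its truthful expected utility against the $M$ sell-$Y$ orders is therefore at least $0.95GM$. In that truthful profile, $R_Y\le S_Y+y_0$ and $S_X\ge vS_Y-x_0$. So this utility is at most $G\,\E[vS_Y]+O(1)$, which gives $\E[vS_Y]\ge0.95M-O(1)$.

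Now a player of type $Y(1,M)$ facing only $X(1-\alpha,M)$ can own the $M$ sell-$Y$ orders. It earns at least $(1-1/v)\,\E[vS_Y]\ge0.855\alpha M-O(1)$. For large $M$ this exceeds $\frac23\alpha M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textnormal{(c)}]
Take $M=\lfloor n/2\rfloor$ copies each of $Y(\frac12,1)$ and $X(\frac12,1)$. By~\eqref{eq:par}, the total utility is at most $M$. So some user has expected utility at most $1/2$. Say it sells $Y$; the other case is symmetric. As builder, it can keep just $\lceil M/2\rceil$ sell-$Y$ orders and place its own at any of their positions. By IC, every sell-$Y$ order in this smaller batch has expected utility at most $1/2$. For large $M$, the competitive price of the smaller batch is at least $3/2$. Each of these orders has competitive utility at least $1$, so the loss is $\Omega(n)$.
\end{proof}

\subsection{A Logarithmic Lower Bound}

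The last proof uses a random market whose total surplus is logarithmic, but from which an IC mechanism can collect very little. Such a market is cheap to forge.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textnormal{(d)}]
Let $L<\infty$. Let $\alpha\to0$ through values that are hard for $q=1$ and $r=1/2$. All $o(\cdot)$ terms refer to this limit and are uniform in $n$. Put $G=\alpha^2$ and $1/p=1-\alpha+G$, so $\alpha-\alpha^2\le p-1\le2\alpha$. Define
\[
\xi:=\sup_z\bigl(2\alpha|z|-C(z)/2\bigr).
\]
We have $0\le\xi\le2\alpha\delta$ whenever $\alpha\le c_\delta/4$. Hence $\xi=o(\alpha)$.

Let $m=\lfloor n/2\rfloor$. Take $m$ orders $X(1/p-\gamma,\frac12)$ and $m$ orders $Y(p-\gamma,q_m)$. Each order draws its own $\gamma=G/i$, with $i$ uniform on $\{1,\dots,m\}$. Choose $q_m$ so that supply equals demand at $p$, house included. For large $m$ we have $q_m\in(0,1]$, and $p$ is the competitive price for every draw.

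\emph{Step 1: Tolls are small.} The \emph{toll} of an order is $py-x$ if it sells $Y$, and $x-py$ if it sells $X$. By feasibility,
\begin{equation}\label{eq:tolls}
\text{the tolls sum to at least }(p-1)z+C(z)\ge C(z)/2-\xi .
\end{equation}
Fix all draws but one. Let $\phi_i$ and $U_i$ be the remaining order's expected fill and utility at $\gamma_i=G/i$. Its expected toll is $\gamma_i\phi_i-U_i$, multiplied by $p\le2$ if it sells $X$. IC gives $\phi_i\le\phi_1$ and $U_i\ge U_{i+1}+(\gamma_i-\gamma_{i+1})\phi_{i+1}$. Since $U_m\ge0$,
\[
\sum_{i=1}^mU_i\ge\sum_{i=2}^m(i-1)(\gamma_{i-1}-\gamma_i)\phi_i=\sum_{i=2}^m\gamma_i\phi_i .
\]
So each order's expected toll, conditional on the other draws, is at most $2G/m$.

\emph{Step 2: No sell-$X$ order is almost completely filled.} Suppose some sell-$X$ order has expected fill at least $\frac12-G$, conditional on drawing $\gamma=G$. With this draw it is the order $b=X(1-\alpha,\frac12)$. Let a player of type $Y(1,1)$, facing only $b$, draw and own the other $2m-1$ orders. Their total toll $t$ has $\E t\le4G$.

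Let $(x_b,y_b)$ be the outcome of $b$, and put $e:=y_b-(1-\alpha)x_b\ge0$. The toll of $b$ is $p(Gx_b-e)\le G-e$. By~\eqref{eq:tolls}, $e+C(z)/2\le t+G+\xi$. Therefore $\E e$ and $\E C(z)$ are $o(\alpha)$. It follows that
\[
\E|z|\le\frac{\xi+\E C(z)/2}{2\alpha}=o(1),\qquad
\E(|z|-\tfrac14)_+\le\frac{\E C(z)}{c_{1/4}}=o(\alpha).
\]
The player's net sale is
\[
N=z+y_b=\tfrac{1-\alpha}{2}+z+e-(1-\alpha)(\tfrac12-x_b).
\]
Thus $\E N\ge\frac12-o(1)$. Moreover, $\dist(N,[0,1])\le(|z|-\frac14)_++e+(\frac12-x_b)$, which has expectation $o(\alpha)$. Since $\Delta_X=pN-t$, the player's expected utility is at least
\[
(p-1)\,\E N-\E t-L\,\E\dist(N,[0,1])\ge\alpha/2-o(\alpha).
\]
For small $\alpha$ this exceeds $\alpha/3$, contradicting hardness.

\emph{Step 3: The loss.} Fix such a small $\alpha$, and put $H_m=\sum_{i\le m}1/i$. By Step 2 and $\phi_i\le\phi_1$, every sell-$X$ order has expected fill below $\frac12-G$ at each of its draws. By Step 1 and~\eqref{eq:tolls}, the expected tolls of the sell-$X$ orders sum to at least $-2G-\xi$. Their total expected utility is therefore at most $(\frac12-G)GH_m+2G+\xi$. Their total expected competitive utility is $GH_m/2$. Some draw thus has loss at least $G^2H_m-O(1)=\Omega(\log n)$.
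\end{proof}

\end{document}
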